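\documentclass[reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\pd}{\partial}
\newcommand{\Rset}{\mathbb{R}}
\newcommand{\Cset}{\mathbb{C}}
\newcommand{\Nset}{\mathbb{N}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\De}{\Delta}
\newcommand{\DS}{\Delta_{S^{d-1}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cAb}{\bar{\mathcal{A}}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cDh}{\hat{\mathcal{D}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fDb}{\mathfrak{D}_{\beta}}
\newcommand{\bu}{\mathbf{u}}
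\newcommand{\bG}{\mathbf{G}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\tC}{\tau^{\mathrm{Cas}}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[The full Krall-Jacobi algebras]{The full Krall-Jacobi algebras in one and several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine all differential operators having the Krall-Jacobi polynomials as eigenfunctions. Masses are allowed at one or both endpoints, no genericity is assumed, and symmetric discrete Sobolev terms are included. The known constructions give a subalgebra described by a divisibility condition. We prove that it is the whole algebra if and only if two explicit polynomials are coprime, and that this holds generically. For Koornwinder's polynomials we compute the minimal order for all values of the masses. In several variables we find all partial differential operators diagonalized by Iliev's polynomials on the ball, and we give explicit orthogonality relations for these polynomials.
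\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{se1}

Krall \cite{Kr} asked in 1938 which orthogonal polynomials are eigenfunctions of a differential operator of arbitrary order. The basic examples on a finite interval are Koornwinder's polynomials \cite{Ko}, obtained by adding point masses at the ends of a Jacobi weight. For integer exponents $\al,\be$ they satisfy an equation of order $2\al+2\be+6$, and one of order $2\al+4$ in the symmetric case or when there is a single mass \cite{KK,K,Z}. Gr\"unbaum and Yakimov \cite{GY} placed them in a much larger family, the Krall-Jacobi polynomials, by iterating the Darboux transformation. Kwon and Lee \cite{KL} classified the positive solutions of Krall's problem with compact support, and a classification of all solutions was recently given by Castillo and Shapiro \cite{CS}.

It remains to find the operators belonging to each family. Iliev \cite{I1} proved Haine's conjecture \cite{H} that a polynomial in the Jacobi eigenvalue is the eigenvalue of a differential operator whenever its first difference is divisible by a certain Casorati determinant. For masses at one end he lifted these operators to rotation invariant operators in $\Rset^d$, diagonalized them, and asked for orthogonality relations for the eigenfunctions. Dur\'an and de la Iglesia \cite{DI} removed some factors from the determinant and extended the one-dimensional construction to discrete Sobolev forms. These results bound the algebra of operators only from below. Computations reported in \cite{DI} suggest that the order obtained there is minimal except for special parameters, and lower orders were exhibited in some special cases. For Laguerre weights, the analogous divisibility condition is known to give the whole algebra for generic parameters, but not for all \cite{I2}.

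Here we describe the whole algebra for every Krall-Jacobi family, and more generally for symmetric discrete Jacobi-Sobolev forms (Theorem~\ref{th:main}). We then decide exactly when the divisibility condition is necessary (Theorem~\ref{th:crit}), and we confirm the expectation of \cite{DI} for symmetric forms (Proposition~\ref{pr:gen}). In particular, the algebra of \cite[Theorem~4.2]{I1} is never the whole algebra after three or more Darboux steps. With masses at one end, every operator in the whole algebra lifts to $\Rset^d$, and these lifts together with the spherical Laplacian generate all operators diagonalized by Iliev's polynomials (Theorem~\ref{th:pde}). Theorem~\ref{th:orth} answers his question on orthogonality. Finally, the minimal order for Koornwinder's polynomials is $2\al+2\be+6$ minus the degree of an explicit greatest common divisor (Theorem~\ref{th:koorn}). Instead of Casorati determinants we use a symmetric matrix of Christoffel-Darboux sums. Together with a description of all degree preserving differential operators in the Jacobi basis, it reduces the problem to one first-order matrix difference equation.

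Section~\ref{se2} contains this description of differential operators, and Section~\ref{se3} introduces the bilinear forms and the matrix. The one-dimensional theorems are stated and proved in Section~\ref{se4}, and the multivariate ones in Section~\ref{se5}. The last section treats Koornwinder's polynomials.

\section{Differential operators in the Jacobi basis}\label{se2}

Let $\al\in\Nset_0$ and $\be>-1$, and put
$$\si=\al+\be+1,\qquad \la_n=n(n+\si),\qquad n^*=-n-\si.$$
As in \cite{GY}, we use that $\Rset[\la_n]$ is the subring of $\Rset[n]$ fixed by $n\mapsto n^*$. We normalize the Jacobi polynomials as in \cite{I1}:
$$p_n(z)=p_n^{\al,\be}(z)=(-1)^n\frac{(\si)_n}{n!}\,{}_2F_1(-n,n+\si;\be+1;z).$$
Then $p_n(1)=\phi(n)$ and $p_n(0)=\xi_n\phi(n)$, where
$$\phi(n)=\frac{(n+1)_\al(n+\be+1)_\al}{\al!\,(\be+1)_\al}\in\Rset[\la_n],\qquad
\xi_n=(-1)^n\frac{(\be+1)_n}{(\al+1)_n}.$$
The polynomials $p_n$ are orthogonal for
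$$(F_1,F_2)=\frac{(\be+1)_\al}{\al!}\int_0^1F_1F_2\,(1-z)^\al z^\be dz,
\quad\text{and}\quad (p_n,p_n)=\frac{\phi(n)}{2n+\si}.$$

Let $\fD$ be the algebra of operators $\sum_j g_j(z)\pd_z^j$ with real polynomial coefficients and $\deg g_j\le j$. Any differential operator with a polynomial eigenfunction of every degree lies in $\fD$. Set
$$\cD_1=z\pd_z,\quad \cDh_1=(z-1)\pd_z,\quad \cD_2=z\pd_z^2+(\be+1)\pd_z,\quad H=\cD_1^2+\si\cD_1-\cD_2,$$
and $\fDb=\Rset\langle\cD_1,\cD_2\rangle$. We have $Hp_n=\la_np_n$. For $g\in\Rset[\la_n]$ we write $g[H]$ for the polynomial in $H$ with $g[H]p_n=g(n)p_n$. Moreover,
\begin{equation}\label{eq:D1}
\cD_1p_n=np_n+\sum_{m<n}(2m+\si)p_m,\qquad
\cDh_1p_n=np_n+\sum_{m<n}(2m+\si)\frac{\xi_m}{\xi_n}p_m.
\end{equation}
The first formula is obtained by summing $\cD_1(p_n-p_{n-1})=np_n+(n+\al+\be)p_{n-1}$, which is \cite[(2.9)]{I1}. The second follows from the first and $\xi_np_n(z)=p_n^{\be,\al}(1-z)$. These formulas also underlie the $\cD$-operators of \cite{Du}. The next lemma shows that they account for all of $\fD$.

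\begin{Lemma}\label{le:D}
A linear operator $B$ on $\Rset[z]$ lies in $\fD$ if and only if
\begin{equation}\label{eq:K}
\begin{gathered}
Bp_n=f(n)p_n+\sum_{m<n}(2m+\si)K(n,m)p_m,\\
K(n,m)=K_1(\la_n,\la_m)+\frac{\xi_m}{\xi_n}K_0(\la_n,\la_m),
\end{gathered}
\end{equation}
for polynomials $f,K_1,K_0$ such that $f(n)-f(n^*)=(2n+\si)K(n,n)$. These polynomials are unique. If $K_0=0$, then $B\in\fDb$.
\end{Lemma}

\begin{proof}
Uniqueness follows by fixing $m$, since $\xi_n$ alternates in sign. By \eqref{eq:D1}, the operators $H^i$, $H^j\cD_1H^i$ and $H^j\cDh_1H^i$ have the stated form, with $(f,K_1,K_0)$ equal to
$$(\la_n^i,0,0),\qquad (n\la_n^{i+j},\la_n^i\la_m^j,0),\qquad (n\la_n^{i+j},0,\la_n^i\la_m^j).$$
These triples span all admissible triples, and the first two kinds span those with $K_0=0$. So it remains to show that the span $\mathcal S$ of these operators is $\fD$.

Let $\varpi=z(z-1)$. Starting from $\cD_1$ and taking $j-1$ commutators with $H$, we get an element of $\mathcal S$ with leading term $g_j\pd_z^j$, where
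$$g_1=z,\qquad g_{j+1}=2\varpi g_j'-j\varpi'g_j.$$
By induction $g_j(1)\ne0$, and $z^{\lceil j/2\rceil}$ divides $g_j$; for even $j$ the coefficient of $z^{j/2}$ in $g_{j+1}$ cancels. Fix an order $N$. The leading coefficients $\varpi^ig_{N-2i}$, $0\le i<N/2$, vanish to order exactly $i$ at $1$ and to order at least $N/2$ at $0$. Starting from $\cDh_1$ we get a similar family with the endpoints exchanged. Adding $\varpi^{N/2}$ when $N$ is even, we have $N+1$ linearly independent polynomials of degree at most $N$. Induction on $N$ gives $\mathcal S=\fD$.
\end{proof}

\section{Perturbations at the endpoints}\label{se3}

We consider the bilinear form
\begin{equation}\label{eq:form}
\langle F_1,F_2\rangle=(F_1,F_2)+\Omega_1(F_1,F_2)+\Omega_0(F_1,F_2),
\end{equation}
where $\Omega_c$ is a real symmetric bilinear form in finitely many derivatives at $z=c$. Let $k\ge1$ and $l\ge0$ be the ranks of $\Omega_1$ and $\Omega_0$. If $l\ge1$ we assume that $\be\in\Nset_0$ and, replacing $z$ by $1-z$ if necessary, that $\be\ge\al$. The Krall-Jacobi case is
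\begin{equation}\label{eq:krall}
\Omega_1=\sum_{j<k}\mu_{1,j}(F_1F_2)^{(j)}(1),\qquad
\Omega_0=\sum_{j<l}\mu_{0,j}(F_1F_2)^{(j)}(0),
\end{equation}
with the top coefficient of each sum nonzero. The parameter called $\al$ in \cite{I1} is our $\al+k$.

The value $(H^jF)(c)$ is a combination of $F(c),\dots,F^{(j)}(c)$. The last coefficient is $(\al+1)_j$ for $c=1$ and $(-1)^j(\be+1)_j$ for $c=0$. Hence
$$\Omega_1(F_1,F_2)+\Omega_0(F_1,F_2)=b(F_1)^t\,U\,b(F_2),$$
where $U$ is symmetric, invertible and block diagonal with blocks of sizes $k$ and $l$, and
$$b(F)_i=(\Lambda_i(H)F)(1)\quad(i\le k),\qquad b(F)_i=(\Lambda_i(H)F)(0)\quad(i>k).$$
Here the $\Lambda_i$ are monic polynomials whose degrees increase strictly within each block. In the case \eqref{eq:krall} we take $1,t,t^2,\dots$ in each block.

We label blocks by their endpoints. Thus a vector has blocks $V^1,V^0$, and a matrix has blocks $X^{11},X^{10},X^{01},X^{00}$. For $l\ge1$ put
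$$J=\diag(I_k,-I_l),\qquad E=J^{\si-1},\qquad \eta(n)=\frac{\al!}{\be!}(n+\al+1)_{\be-\al},$$
so that $\xi_n=(-1)^n\eta(n)$ and $\phi\eta=(n+1)_{\si-1}/(\si-1)!$. For $l=0$ put $J=E=I_k$ and ignore all statements about $\eta$ or the second block. Define
$$u_i(n)=\Lambda_i(\la_n)\quad(i\le k),\qquad u_i(n)=\eta(n)\Lambda_i(\la_n)\quad(i>k),\qquad \bu_n=J^nu(n).$$
Then $b(p_n)=\phi(n)\bu_n$, and $u$ belongs to
$$\cL=\Rset[\la_n]^k\oplus\eta\,\Rset[\la_n]^l.$$
A polynomial vector $V$ lies in $\cL$ exactly when $V(n^*)=EV(n)$ and $V^0$ vanishes at the zeros of $\eta$. For scalars and for matrices we write
$$\De f(n)=f(n+1)-f(n),\qquad \De_JX(n)=JX(n+1)J-X(n).$$

\begin{Lemma}\label{le:diff}
{\rm(i)} The operator $\De_J$ maps the polynomial matrices onto themselves. Its kernel on rational matrices consists of the constant block diagonal ones.

{\rm(ii)} Let $l\ge1$. If $X\in\Rset[n]$ and $X(n)+X(n-1)\in(2n+\si)\phi\eta\,\Rset[\la_n]$, then $X(-1)=\dots=X(-\si)=0$.
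\end{Lemma}

\begin{proof}
Part (i) holds because $\De_J$ acts on each entry as $\pm X(n+1)-X(n)$. In (ii), the polynomial $R(n)=X(n)+X(n-1)$ determines $X$ and satisfies $R(n^*)=(-1)^\si R(n)$. Hence $X(n^*-1)=(-1)^\si X(n)$, and in particular $X(-\si)=(-1)^\si X(-1)$. Since $R$ vanishes at $-1,\dots,1-\si$, we also have $X(-j)=(-1)^{j-1}X(-1)$ for $1\le j\le\si$. So all these values are zero.
\end{proof}

Put $m_i=\al+1+\deg u_i$, $D_y=\diag(y^{m_i})$ and $\kappa=\sum_im_i$. In the case \eqref{eq:krall},
$$\kappa=k(\al+k)+l(\be+l).$$

\begin{Lemma}\label{le:G}
There is a unique polynomial matrix $G(n)$ with $G(-1)=U^{-1}$ and
\begin{equation}\label{eq:G}
G-G_-=(2n+\si)\phi\,uu^t,\qquad\text{where }G_-(n)=JG(n-1)J.
\end{equation}
It is symmetric and has the following properties.
\begin{itemize}
\item[(i)] $G(n^*)=EG_-(n)E$.
\item[(ii)] $G=U^{-1}$ at the zeros of $\phi$. If $l\ge1$ and $n\in\{-1,\dots,-\si\}$, then $G(n)$ is block diagonal and $G^{00}(n)$ is invertible.
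\item[(iii)] $D_n^{-1}G(n)D_n^{-1}\to\Gamma$ as $n\to\infty$, where $\Gamma$ is block diagonal and each block is a positive multiple of the Cauchy matrix $(1/(m_i+m_j))$.
\end{itemize}
\end{Lemma}

\begin{proof}
The left side of \eqref{eq:G} is $\De_JG_-$. By Lemma~\ref{le:diff} there is a polynomial solution, and its off-diagonal blocks vanish at $-1,\dots,-\si$. A unique block diagonal constant can be added to give $G(-1)=U^{-1}$. Symmetry follows from uniqueness.

The matrix $EG(n^*)E-G_-(n)$ is killed by $\De_J$, and its diagonal blocks vanish at $n=-\si/2$. This proves (i). By \eqref{eq:G}, $G=G_-=U^{-1}$ at $-1,\dots,-\al$, and (i) covers the other zeros of $\phi$. Since $\phi\eta$ divides $G^{00}(n)-G^{00}(n-1)$, the block $G^{00}$ is constant on $\{-1,\dots,-\si\}$. This proves (ii). The $(i,j)$ entry on the right of \eqref{eq:G} has degree $m_i+m_j-1$. Solving the equation raises the degree by one in the diagonal blocks and preserves it in the others, which gives (iii).
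\end{proof}

We set
$$\tau(n)=\det G(n),\qquad C(n)=\adj G(n),\qquad \bG_n=J^nG(n)J^n.$$
By the lemma, $\deg\tau=2\kappa$ and $\tau(n^*)=\tau(n-1)$.

The next formulas are the standard ones for a finite rank perturbation of a bilinear form, in the spirit of \cite{U}. We have
\begin{equation}\label{eq:gram}
\begin{gathered}
\langle p_n,p_m\rangle=\frac{\phi(n)}{2n+\si}\delta_{nm}+\phi(n)\phi(m)\,\bu_n^tU\bu_m,\\
\bG_n=U^{-1}+\sum_{m=0}^n(2m+\si)\phi(m)\,\bu_m\bu_m^t.
\end{gathered}
\end{equation}
The Gram determinant of $p_0,\dots,p_n$ is therefore $\tau(n)\det U\prod_{m\le n}(p_m,p_m)$. So orthogonal polynomials with nonzero norms exist if and only if
\begin{equation}\label{eq:reg}
\tau(n)\ne0\quad\text{for all }n\in\Nset_0,
\end{equation}
which we assume from now on. The orthogonal projection $\Pi_j$ onto the polynomials of degree at most $j$ is given by
\begin{equation}\label{eq:proj}
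\Pi_jp_n=\phi(n)\sum_{m\le j}(2m+\si)\,(\bu_n^t\bG_j^{-1}\bu_m)\,p_m,\qquad n>j.
\end{equation}
Indeed, if $F$ is $p_n$ minus the right side, then $Ub(F)=\phi(n)\bG_j^{-1}\bu_n$, and hence $\langle F,p_m\rangle=0$ for $m\le j$. We normalize the orthogonal polynomials by $q_n=p_n-\Pi_{n-1}p_n$. The coefficient of $q_m$ in $p_n$ equals that of $p_m$ in $\Pi_mp_n$, so
\begin{equation}\label{eq:pq}
p_n=q_n+\phi(n)\sum_{m<n}(2m+\si)\,(\bu_n^t\bG_m^{-1}\bu_m)\,q_m.
\end{equation}

\begin{Remark}\label{re:cas}
In the case \eqref{eq:krall} with $l=0$, let $\tC_n$ be the Casorati determinant of \cite[(4.4)]{I1}. By \cite[(3.10)]{I1}, for large $n$ the polynomial $q_n$ is proportional to
$$(-1)^k\tC_{n-1}p_n^{\al+k,\be}+\dots+\tC_np_{n-k}^{\al+k,\be}.$$
Pair this with $(z-1)^kp_{n-k}^{\al+k,\be}$, and compare with $\langle q_n,q_n\rangle=(p_n,p_n)\tau(n)/\tau(n-1)$. The Jacobi norms and leading coefficients give
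$$\frac{\tC_n}{\tC_{n-1}}=\frac{\tau(n)}{\tau(n-1)}\cdot\frac{(2n+\si+1)_{k-1}}{(2n+\si-k+1)_{k-1}}.$$
Thus $\tC_n$ is a constant multiple of $\tau(n)\prod_{0\le i<j<k}(2n+\si+k-i-j)$.
\end{Remark}

\section{The commutative algebras $\cA$ and $\cAb$}\label{se4}

\subsection{Statement of the one-dimensional theorems}

For a real sequence $f$ let $B_f$ be the linear operator with $B_fq_n=f(n)q_n$. The full algebra of eigenvalues is
$$\cAb=\{f: B_f\text{ is a differential operator}\}.$$

\begin{Theorem}\label{th:main}
A sequence $f$ belongs to $\cAb$ if and only if $f\in\Rset[\la_n]$ and the equation
\begin{equation}\label{eq:M}
\De_JM(n)=\De f(n)\,G(n)^{-1}
\end{equation}
has a rational solution $M$ such that $Mu$ is polynomial. The order of $B_f$ is then the degree of $f$ in $n$. If $l=0$, then $B_f\in\fDb$ for every $f\in\cAb$.
\end{Theorem}

The operator is given explicitly by \eqref{eq:Bf} below. We shall see that $\tau(n-1)M(n)$ is polynomial. By Lemma~\ref{le:diff}(i), the criterion is therefore a finite linear system involving only the residue class of $\De f$ modulo $\tau$. In particular, $\cAb$ contains
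$$\cA=\{f\in\Rset[\la_n]:\ \tau\text{ divides }\De f\}.$$
The elements of $\cA$ are given by $\De f=\tau r$, where $r$ is a polynomial with $r(n^*-1)=-r(n)$. Their positive degrees are $2\kappa+2,2\kappa+4,\dots$. The inclusion $\cA\subset\cAb$ is essentially known, since operators of these orders are constructed in \cite{DI}. By Remark~\ref{re:cas}, the algebra of \cite[Theorem~4.2]{I1} equals $\cA$ for $k\le2$ and is strictly smaller for $k\ge3$.

Define
$$\theta(n)=\frac{\tau(n)-\tau(n-1)}{2n+\si}\in\Rset[\la_n].$$

\begin{Theorem}\label{th:crit}
The following conditions are equivalent.
\begin{itemize}
\item[(a)] $\cAb=\cA$.
\item[(b)] The least positive order of a differential operator with eigenfunctions $q_n$ is $2\kappa+2$.
\item[(c)] The polynomials $\tau$ and $\theta$ are coprime.
\end{itemize}
\end{Theorem}

\begin{Proposition}\label{pr:simple}
Suppose that the complex roots of $\tau$ are simple. Divide them into maximal strings $n_1,n_1+1,\dots,n_2$, and cut any string that passes from $-\si/2-1$ to $-\si/2$ at that step. Then $\cAb$ consists of all $f\in\Rset[\la_n]$ with $f(n_1)=f(n_2+1)$ for every string.
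\end{Proposition}

\begin{Proposition}\label{pr:gen}
For fixed $\al$, $\be$ and $\Lambda_i$, the conditions of Theorem~\ref{th:crit} hold for all $U$ outside a proper algebraic subset. The same is true of the masses in \eqref{eq:krall}, for fixed $\al,\be,k,l$.
\end{Proposition}

\subsection{Auxiliary lemmas}

We call a common complex root of $\tau$ and $\theta$ \emph{exceptional}. Note that for $X,V\in\cL$ the function $\phi(n)X(n)^tJ^{n+m}V(m)$ is a kernel of the form \eqref{eq:K}, with
\begin{equation}\label{eq:ker}
K_1=\phi(n)X^1(n)^tV^1(m),\qquad K_0=\phi(n)\eta(n)^2\,\frac{X^0(n)^t}{\eta(n)}\,\frac{V^0(m)}{\eta(m)}.
\end{equation}

\begin{Lemma}\label{le:W}
Let $W=Cu$.
\begin{itemize}
\item[(i)] $W\in\cL$ and $\theta=\phi\,u^tW$.
\item[(ii)] A root $\nu$ of $\tau$ is exceptional if and only if $W(\nu)=0$.
\item[(iii)] The operator $T$ defined by $Tq_n=\tau(n)p_n$ lies in $\fD$. If $l=0$, then
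\begin{equation}\label{eq:T}
T=(\tau-n\theta)[H]+\sum_{i=1}^kW_i[H]\,\cD_1\,(\phi u_i)[H]\in\fDb.
\end{equation}
\end{itemize}
\end{Lemma}

\begin{proof}
By \eqref{eq:G}, $G$ is a rank one update of $G_-$. Hence $W=\adj(G_-)u$ and $\tau(n)-\tau(n-1)=(2n+\si)\phi\,u^tW$. Lemma~\ref{le:G}(i) gives $W(n^*)=EW(n)$. At a zero of $\eta$ the matrix $G$ is block diagonal and $u^0=0$, so $W^0=0$. This proves (i).

If $\tau(\nu)=0$, then $\phi(\nu)\ne0$ by Lemma~\ref{le:G}(ii). The matrix $C(\nu)$ is symmetric of rank at most one, so $C(\nu)=ww^t$ for a complex vector $w$. At $\nu$ we get $\theta=\phi\,(w^tu)^2$ and $W=(w^tu)w$, proving (ii).

By \eqref{eq:pq}, $T$ has the form \eqref{eq:K} with $f=\tau$ and $K(n,m)=\phi(n)u(n)^tJ^{n+m}W(m)$. Since $K(n,n)=\theta(n)$, Lemma~\ref{le:D} and \eqref{eq:D1} give (iii).
\end{proof}

We call $(f,M)$ a \emph{solution} if $f$ is a polynomial, $M$ is rational, \eqref{eq:M} holds and $Mu$ is polynomial. Put $\tilde f(n)=f(n^*)$ and $\tilde M(n)=EM(n^*)E$.

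\begin{Lemma}\label{le:sol}
Let $(f,M)$ be a solution.
\begin{itemize}
\item[(i)] $(\tilde f,\tilde M)$ is a solution.
\item[(ii)] Let $f\in\Rset[\la_n]$. Then $M$ can be taken real and symmetric. In that case $\tilde M=M$, the vector $V=Mu$ lies in $\cL$, and $Z=G_-M$ is polynomial. If $l\ge1$, then $Z^{01}(n)=0$ for $n=0,-1,\dots,1-\si$.
\end{itemize}
\end{Lemma}

\begin{proof}
Part (i) follows from $\tilde Mu=E(Mu)(n^*)$ and the identities
\begin{gather*}
\De_J\tilde M(n)=-EJ(\De_JM)(n^*-1)JE,\qquad \De\tilde f(n)=-(\De f)(n^*-1),\\
G(n^*-1)=EJG(n)JE.
\end{gather*}
In (ii), $M-M^t$ is constant by Lemma~\ref{le:diff}(i), so we may replace $M$ by the real part of $(M+M^t)/2$. Likewise $\tilde M-M$ is constant and block diagonal. It is then both fixed and negated by the tilde operation, so it is zero. Thus $V(n^*)=EV(n)$. From \eqref{eq:G} and \eqref{eq:M} we get
\begin{equation}\label{eq:Z}
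\De_JZ=\De f\,I+(2n+\si)\phi\,uV^t,
\end{equation}
so $Z$ is polynomial. Lemma~\ref{le:diff}(ii), applied to the entries of $Z^{01}(n+1)$, gives the stated zeros. At a zero of $\eta$, the second block of $Zu=G_-V$ therefore reads $0=G^{00}(n-1)V^0$. By Lemma~\ref{le:G}(ii), $V^0$ vanishes there. Hence $V\in\cL$.
\end{proof}

\subsection{Proofs of the one-dimensional theorems}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $f$ be any sequence. Choose symmetric matrices $\bM_n$, $n\in\Nset_0$, with $\bM_{n+1}-\bM_n=\De f(n)\bG_n^{-1}$, and put $\bV_n=\bM_n\bu_n$. On polynomials of degree at most $n$ we have $B_f=f(n)-\sum_{j<n}\De f(j)\Pi_j$. So \eqref{eq:proj} gives
\begin{equation}\label{eq:Bp}
B_fp_n=f(n)p_n+\phi(n)\sum_{m<n}(2m+\si)\left(\bu_n^t\bV_m-\bV_n^t\bu_m\right)p_m.
\end{equation}

\emph{Sufficiency.} Take $M$ and $V$ as in Lemma~\ref{le:sol}(ii). Since $M=G_-^{-1}Z$ has no pole in $\Nset_0$, we may use $\bM_n=J^nM(n)J^n$. Then $\bV_n=J^nV(n)$, and the kernel in \eqref{eq:Bp} is
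\begin{equation}\label{eq:KV}
K(n,m)=\phi(n)\left(u(n)^tJ^{n+m}V(m)-V(n)^tJ^{n+m}u(m)\right).
\end{equation}
By \eqref{eq:ker} it has the form \eqref{eq:K}, and $K(n,n)=0$. Hence $B_f\in\fD$. Explicitly, with a bar denoting division by $\eta$,
\begin{equation}\label{eq:Bf}
\begin{split}
B_f=f[H]&+\sum_{i\le k}\left(V_i[H]\cD_1u_i[H]-u_i[H]\cD_1V_i[H]\right)\phi[H]\\
&+\sum_{i>k}\left(\bar V_i[H]\cDh_1\bar u_i[H]-\bar u_i[H]\cDh_1\bar V_i[H]\right)(\phi\eta^2)[H].
\end{split}
\end{equation}
For $l=0$ this lies in $\fDb$. As in \cite[Remark~4.6]{I2}, the order can be read from an intertwining relation: $TB_f=f[H]T$ shows that it equals $\deg f$.

\emph{Necessity.} Let $B_f\in\fD$. By Lemma~\ref{le:D}, $f$ is a polynomial and
\begin{equation}\label{eq:nec}
\bu_n^t\bV_m-\bV_n^t\bu_m=K(n,m)/\phi(n),\qquad n>m,
\end{equation}
with $K$ as in \eqref{eq:K}. Let $\cF$ be the space of sequences in $n$ modulo those that vanish eventually. Its subspaces $\cF_1=\Rset(n)$ and $\cF_0=\xi_n^{-1}\Rset(n)$ meet trivially. The first $k$ entries of $\bu_n$ are independent elements of $\cF_1$, and the last $l$ are independent elements of $\cF_0$. Choose linear functionals on $\cF$ dual to these entries, the first $k$ vanishing on $\cF_0$ and the last $l$ on $\cF_1$. Applying them to \eqref{eq:nec} for each fixed $m$, we obtain
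$$\bV_m=A\bu_m+J^mV(m),\qquad m\in\Nset_0,$$
with a constant matrix $A$ and $V\in\cL$.

The diagonal blocks of $A$ can be absorbed in $V$. If $l\ge1$, the remaining blocks contribute $\bu_n^t(A-A^t)\bu_m$ to \eqref{eq:nec}. This is a combination of $(-1)^n$ and $(-1)^m$ with coefficients rational in $n,m$, while all other terms are such combinations of $1$ and $(-1)^{n+m}$. So it vanishes, and $A=A^t$. Replacing $\bM_n$ by $\bM_n-A$, we may assume that $\bV_n=J^nV(n)$. By the uniqueness in Lemma~\ref{le:D}, $K$ is then given by \eqref{eq:KV}. Thus $K(n,n)=0$, and $f\in\Rset[\la_n]$.

It remains to see that $J^n\bM_nJ^n$ is rational. Let $Z$ be a polynomial solution of \eqref{eq:Z}. The sequences $\bG_{n-1}\bM_n$ and $J^nZ(n)J^n$ have the same first difference, so the first exceeds the second by a constant $A'$. We absorb the diagonal blocks of $A'$ in $Z$. Applying both sequences to $\bu_n$ gives $(-1)^nA'u=G_-V-Zu$. Hence $A'u=0$, and so $A'=0$. Therefore $M=G_-^{-1}Z$ satisfies $J^nM(n)J^n=\bM_n$ on $\Nset_0$. It solves \eqref{eq:M}, and $Mu=V$.
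\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:crit}]
The space $\cA$ contains the constants and an element of every even degree above $2\kappa$. So any element of $\cAb\setminus\cA$ reduces modulo $\cA$ to a nonconstant one of degree at most $2\kappa$. Thus (a) and (b) are equivalent.

Let $f\in\cAb$, and take $M$ as in Lemma~\ref{le:sol}(ii). Both $u^tM$ and $GM=Z+(2n+\si)\phi\,uV^t$ are polynomial. Suppose that $M$ has a pole at $\nu$, and let $w$ be a nonzero column of its leading Laurent coefficient. Then $G(\nu)w=0$ and $u(\nu)^tw=0$. So $\tau(\nu)=0$, the matrix $C(\nu)$ is a multiple of $ww^t$, and $W(\nu)=0$. Thus
\begin{equation}\label{eq:poles}
\text{every pole of $M$ is exceptional.}
\end{equation}
If (c) holds, then $M$ is polynomial, and so is $\phi\,u^t(\De_JM)u=\theta\,\De f/\tau$. Hence $\tau$ divides $\De f$, which proves (a).

Now suppose that (c) fails. It suffices to find $r\in\Cset(n)$ and a rational matrix $M_0$ such that
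\begin{equation}\label{eq:good}
\tau r,\quad M_0u\quad\text{and}\quad\De_JM_0-rC\quad\text{are polynomial,}
\end{equation}
while $\rho(n)=r(n)-r(n^*-1)$ has a pole. Indeed, take $f$ with $\De f=\tau r$. Correcting $M_0$ by a polynomial gives a complex solution $(f,M)$. By Lemma~\ref{le:sol}(i) and Theorem~\ref{th:main}, the real and imaginary parts of $f+\tilde f$ lie in $\cAb$. They do not both lie in $\cA$, since $\De(f+\tilde f)=\tau\rho$.

If $C(\nu)=0$ for some $\nu$, take $r=1/(n-\nu)$ and $M_0=0$. Then $\rho=1/(n-\nu)+1/(n+\si+1+\nu)$ has a pole.

Assume next that $C$ has no zeros, and let $\nu$ be exceptional. Put $\pi=n-\nu$ if $\nu\ne\nu^*$, and $\pi=(n-\nu)^2$ if $\nu=\nu^*$. We claim that $\pi$ divides $\tau(n)$, $\tau(n-1)$ and $W$. For $\nu\ne\nu^*$ this follows from Lemma~\ref{le:W}(ii). For $\nu=\nu^*$, every element of $\Rset[\la_n]$ vanishing at $\nu$ is divisible by $\pi$. This applies to $\theta$, so $\tau(n)-\tau(n^*)$ has a triple zero and $\tau'(\nu)=0$. It also applies to $W^1$, and to $W^0/\eta$ if $\eta(\nu)\ne0$. If $\eta(\nu)=0$, then $G^{00}(\nu)$ is invertible, and the second block of $GW=\tau u$ shows that $\pi$ divides $W^0$. This proves the claim.

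It follows that $G_-C=\tau I-(2n+\si)\phi\,uW^t\equiv0$ modulo $\pi$, and by transposition $CG_-\equiv0$. The matrix $C_-=\adj G_-=JC(n-1)J$ satisfies the same congruences and is nonzero at $\nu$. Over the local ring at $\nu$, the Smith form of $G_-$ is thus $\diag(1,\dots,1,\tau(n-1))$. Hence the solutions of $G_-X\equiv XG_-\equiv0$ form a cyclic module modulo $\pi$, generated by $C_-$. So $C\equiv hC_-$ for a polynomial $h$, and $h(\nu)\ne0$. Then \eqref{eq:good} holds for
$$M_0=\frac{C}{\pi},\qquad r(n)=\frac{h(n+1)}{\pi(n+1)}-\frac1{\pi(n)}.$$
The poles of $r(n)$ are $\nu-1,\nu$, and those of $r(n^*-1)$ are $\nu^*-1,\nu^*$. So $\rho$ has a pole if $\nu\ne\nu^*$. If $\nu=\nu^*$, then $G(\nu)=G_-(\nu)$ and $h(\nu)=1$, so the Laurent series of $\rho$ at $\nu$ starts with $-2/(n-\nu)^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:simple}]
We saw above that $-\si/2$ can be exceptional only as a multiple root. So the exceptional points are exactly the members of strings other than the first. At a root $\nu$ of $\tau$, the residue of $G^{-1}$ is $R_\nu=ww^t/(w^tG'(\nu)w)\ne0$, where $w$ spans $\ker G(\nu)$. If $\nu$ is exceptional, then $u(\nu)^tw=0$. By \eqref{eq:G}, $G_-(\nu)w=0$ and $w^tG'(\nu)w=w^tG_-'(\nu)w$. Hence $R_\nu=JR_{\nu-1}J$ and $R_\nu u(\nu)=0$.

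Let $f\in\cAb$. By \eqref{eq:poles}, $M$ is regular at $n_1$ and at $n_2+1$. Taking residues in \eqref{eq:M} along the string gives
$$\operatorname{Res}_{\nu+1}M=\bigl(f(\nu+1)-f(n_1)\bigr)JR_\nu J,\qquad \nu=n_1,\dots,n_2.$$
So $f(n_2+1)=f(n_1)$. Conversely, under these conditions the matrix $M_0$ with simple poles and these residues satisfies \eqref{eq:good} with $r=\De f/\tau$. Thus $f\in\cAb$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:gen}]
The matrix $G-U^{-1}$ and the leading coefficient of $\tau$ do not depend on $U$. So the resultant of $\tau(n)$ and $\tau(n-1)$ is a polynomial in the entries of $U^{-1}$. It suffices to find, in each of the two families, one $U$ for which no two roots of $\tau$ differ by $1$. Condition \eqref{eq:reg} plays no role here.

Suppose that $U$ depends on $R$ and that $D_R^{-1}U^{-1}D_R^{-1}\to A$ as $R\to\infty$, with $A$ invertible. By Lemma~\ref{le:G}(iii),
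$$R^{-2\kappa}\tau(Ry)\to\det(A+D_y\Gamma D_y)=P_1(y)P_0(y),$$
with one factor for each block. If the limit has simple roots, then any large $R$ will do. Replacing $R$ by $tR$ in the second block of $U$ multiplies the roots of $P_0$, which are nonzero, by $t$. So we only need each factor to have simple roots. We treat $P_1$; the other factor is handled symmetrically.

For unrestricted $U$, take $A$ diagonal. The leading principal minors of $A+D_y\Gamma D_y$ satisfy $P^{(j)}=A_{jj}P^{(j-1)}+\hat P^{(j)}$, where $\hat P^{(j)}$ does not involve $A_{jj}$ and has degree $\deg P^{(j-1)}+2m_j$. For large $A_{jj}$, the roots of $P^{(j)}$ are near those of $P^{(j-1)}$ or asymptotic to the $2m_j$ distinct roots of a binomial. By induction they can be made simple.

In the family \eqref{eq:krall}, take $\Omega_1=R^{-2(\al+k)}(F_1F_2)^{(k-1)}(1)$. In the first block, $U_{ij}$ vanishes for $i+j>k+1$ and is positive for $i+j=k+1$. Since $m_i+m_j=2(\al+i+j-1)$, the limit $A^{11}$ exists and is antidiagonal with positive entries. Therefore $P_1=\det(A^{11}+y^{2(\al+k)}\Gamma^{11})$. Put $X=(A^{11})^{-1}$. All minors of the Cauchy matrix $\Gamma^{11}$ are positive. The same holds for $X\Gamma^{11}X$, and hence for $(X\Gamma^{11})^2$. A matrix with all minors positive has simple positive eigenvalues \cite{GK}. So $X\Gamma^{11}$ has distinct nonzero eigenvalues, and $P_1$ has simple roots.
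\end{proof}

\section{The full algebras in higher dimension}\label{se5}

\subsection{Notation}

In this section $l=0$ and $\be=d/2-1$ with $d\ge2$. We assume that
\begin{equation}\label{eq:regd}
\tau(s/2-1)\ne0\quad\text{for all }s\in\Nset_0.
\end{equation}
This is also needed for the basis in \cite{I1}; see Remark~\ref{re:ident}. Let $B^d$ and $S^{d-1}$ be the unit ball and sphere, $d\omega$ the surface measure, and $\cH_s$ the space of homogeneous harmonic polynomials of degree $s$. With $\cE=x\cdot\nabla_x$, the spherical Laplacian is
\begin{equation}\label{eq:LB}
\DS=\|x\|^2\De_x-\cE(\cE+d-2).
\end{equation}
It commutes with $\|x\|^2$, $\cE$ and $\De_x$, and acts on $\cH_s$ as $-s(s+d-2)$.

We use Iliev's homomorphism $B\mapsto B^\sharp$ on $\fDb$, defined by $\cD_1^\sharp=\frac12\cE$ and $\cD_2^\sharp=\frac14\De_x$, and his idea of shifting the index by $s/2$ \cite{I1}. For $Y\in\cH_s$ we have
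$$B^\sharp\left[F(\|x\|^2)Y\right]=(B^{(s)}F)(\|x\|^2)\,Y,$$
where $\cD_1^{(s)}=z\pd_z+s/2$ and $\cD_2^{(s)}=z\pd_z^2+(\be+s+1)\pd_z$. The homomorphism $B\mapsto B^{(s)}$ is injective, because the basis elements $\cD_1^i\cD_2^j$ keep their distinct leading terms $z^{i+j}\pd_z^{i+2j}$.

For fixed $s$ write $\nu_i=i+s/2$ and $p_{i,s}=p_i^{\al,\be+s}$. Then
\begin{equation}\label{eq:shift}
H^{(s)}p_{i,s}=\la_{\nu_i}p_{i,s},\qquad \cD_1^{(s)}p_{i,s}=\nu_ip_{i,s}+\sum_{j<i}(2\nu_j+\si)p_{j,s}.
\end{equation}
Define
$$q_{i,s}=p_{i,s}-\phi(\nu_i)\sum_{j<i}(2\nu_j+\si)\,u(\nu_i)^tG(\nu_i-1)^{-1}u(\nu_j)\,p_{j,s}$$
and $Q_{i,Y}(x)=q_{i,s}(\|x\|^2)Y(x)$ for $Y\in\cH_s$. When $Y$ runs through bases of the spaces $\cH_s$, the $Q_{i,Y}$ form a basis of $\Rset[x]$.

\subsection{The algebra of partial differential operators}

\begin{Theorem}\label{th:pde}
For $f\in\cAb$ and $Y\in\cH_s$ we have $B_f^\sharp Q_{i,Y}=f(i+s/2)Q_{i,Y}$. Conversely, if a partial differential operator $D$ has every nonzero $Q_{i,Y}$ as an eigenfunction, then it is a finite sum
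$$D=\sum_j\DS^{\,j}\,B_{f_j}^\sharp,\qquad f_j\in\cAb.$$
If its eigenvalues depend only on the total degree, then $D=B_{f_0}^\sharp$.
\end{Theorem}

\begin{proof}
Define a bilinear form on $\Rset[z]$ by
\begin{equation}\label{eq:forms}
\langle p_{i,s},p_{j,s}\rangle_s=\frac{\phi(\nu_i)}{2\nu_i+\si}\delta_{ij}
+\phi(\nu_i)\phi(\nu_j)\,u(\nu_i)^tG(s/2-1)^{-1}u(\nu_j).
\end{equation}
Formulas \eqref{eq:proj} and \eqref{eq:pq} depend only on \eqref{eq:gram}, so they remain valid with $\nu_i$ in place of $n$. Thus the $q_{i,s}$ are orthogonal for \eqref{eq:forms}, and
\begin{equation}\label{eq:pqs}
p_{i,s}=q_{i,s}+\phi(\nu_i)\sum_{j<i}(2\nu_j+\si)\,u(\nu_i)^tG(\nu_j)^{-1}u(\nu_j)\,q_{j,s}.
\end{equation}
Computing $T^{(s)}p_{i,s}$ from \eqref{eq:T} and \eqref{eq:shift}, and comparing with \eqref{eq:pqs}, we find
\begin{equation}\label{eq:Ts}
T^{(s)}q_{i,s}=\tau(\nu_i)p_{i,s}.
\end{equation}
So $T^{(s)}$ is invertible on $\Rset[z]$, and $TB_f=f[H]T$ gives the first assertion.

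For the converse, $D$ does not raise degrees, so it is a combination of terms $x^\mu\pd^{\mu'}$ with $|\mu|\le|\mu'|$. It is scalar on each space $\{Q_{i,Y}:Y\in\cH_s\}$, so it commutes with $O(d)$. The polynomial $O(d)$-invariants of two vectors are generated by their scalar products \cite{W}. Applying this to principal symbols and using induction on the order, we write $D$ as a combination of operators $\|x\|^{2a}\cE^b\De_x^c$ with $a\le c$. By \eqref{eq:LB} and induction on $a$, we get $D=\sum_j\DS^{\,j}A_j^\sharp$ with $A_j\in\fDb$.

Take $f\in\cA$ with $\De f=(2n+\si+1)\tau^2$. The operators $D$ and $B_f^\sharp$ commute. By the injectivity of $B\mapsto B^{(s)}$,
$$\sum_j\bigl(-s(s+d-2)\bigr)^j\,[A_j,B_f]=0\qquad\text{for all }s\in\Nset_0.$$
Hence each $A_j$ commutes with $B_f$. Since $f$ is strictly increasing on $\Nset_0$, $A_j$ is diagonal in the basis $q_n$. That is, $A_j=B_{f_j}$ with $f_j\in\cAb$.

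In total degree $N$ the eigenvalues of $D$ are $\sum_j(-s(s+d-2))^jf_j(N/2)$, where $s=N,N-2,\dots$. If they do not depend on $s$, then $f_j(N/2)=0$ for $j\ge1$ and all large $N$. So these $f_j$ vanish.
\end{proof}

\begin{Remark}\label{re:ident}
In the case \eqref{eq:krall}, the $Q_{i,Y}$ are the polynomials of \cite[Theorem~5.1]{I1} up to scalars. Their radial parts there are Casorati determinants $\hat q_{i,s}$, with $\hat q_{0,s}=\pm\tC_{s/2-1}$. They can form a basis only if all these numbers are nonzero, which implies \eqref{eq:regd} by Remark~\ref{re:cas}. In that case take $f$ with $\De f=(2n+\si+1)(\tC_n)^2$. By the cited theorem and Theorem~\ref{th:pde}, both $\hat q_{i,s}$ and $q_{i,s}$ are eigenfunctions of $B_f^{(s)}$ with eigenvalue $f(\nu_i)$. These eigenvalues increase strictly with $i$, so the two polynomials are proportional.
\end{Remark}

\subsection{Orthogonality relations}

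If $\al=0$, then $G(s/2-1)$ is a polynomial in $-s(s+d-2)$ by Lemma~\ref{le:G}(i). We denote by $\tau^\flat$ and $C^\flat$ its determinant and adjugate as polynomials in this variable.

\begin{Theorem}\label{th:orth}
Let $Y$ run through orthogonal bases of the spaces $\cH_s$.
\begin{itemize}
\item[(i)] The $Q_{i,Y}$ are mutually orthogonal for the positive definite Sobolev inner product
$$\int_{B^d}(T^\sharp F_1)(T^\sharp F_2)\,(1-\|x\|^2)^\al dx,$$
where $T$ is the differential operator \eqref{eq:T}.
\item[(ii)] If $\al=0$, they are also mutually orthogonal, with nonzero norms, for
\begin{align*}
&\int_{B^d}\bigl(\tau^\flat(\DS)F_1\bigr)F_2\,dx\\
&\qquad+\frac12\sum_{a,b=1}^k\int_{S^{d-1}}\bigl(C^\flat_{ab}(\DS)\Lambda_a(H^\sharp)F_1\bigr)\bigl(\Lambda_b(H^\sharp)F_2\bigr)\,d\omega.
\end{align*}
\item[(iii)] In the case \eqref{eq:krall}, let $\al\ge1$ and $s\ge1$. Then there is no form
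$$c\int_0^1F_1F_2\,(1-z)^\al z^{\be+s}dz+\Omega(F_1,F_2),$$
with $\Omega$ involving finitely many derivatives at $z=1$, for which the $q_{i,s}$ are orthogonal with nonzero norms.
\end{itemize}
\end{Theorem}

For a single point mass, (ii) is the relation \cite[(6.8)]{I1} up to a constant factor. Unlike (ii), the inner product in (i) does not restrict to \eqref{eq:form} on radial functions. Part (iii) shows that a relation of the shape (ii) is not available for $\al\ge1$. A different family on the ball, with a spherical mass but no spherical Laplacian in the inner product, is studied in \cite{MP}.

\begin{proof}
By \eqref{eq:Ts}, $T^\sharp$ sends $Q_{i,Y}$ to a nonzero multiple of $p_{i,s}(\|x\|^2)Y$. These are the classical orthogonal polynomials on the ball, which proves (i).

In (ii), polynomials with orthogonal harmonic factors are orthogonal. For $\al=0$ we have $\phi=1$, $p_{i,s}(1)=1$ and $\int_0^1p_{i,s}^2z^{\be+s}dz=1/(2\nu_i+\si)$. In polar coordinates, the value of the form on $p_{i,s}(\|x\|^2)Y$ and $p_{j,s}(\|x\|^2)Y$ is therefore \eqref{eq:forms} times $\frac12\tau(s/2-1)\int Y^2d\omega$. This proves (ii).

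Suppose that a form as in (iii) exists, and fix $j$. For $i>j$, the coefficient of $q_{j,s}$ in $p_{i,s}$ is a constant times $\Omega(p_{i,s},q_{j,s})$. This is a polynomial in $i$ divisible by $p_{i,s}(1)$, so it vanishes at $i=-1$. Now compare with \eqref{eq:pqs}. Since $\phi(s/2-1)>0$, the vector $w=u(s/2-1)$ satisfies $u(\nu_j)^tG(\nu_j)^{-1}w=0$ for all $j\ge0$. By \eqref{eq:G}, $G(\nu_j)^{-1}w$ is then independent of $j$. It is orthogonal to all $u(\nu_j)$, hence zero. This is impossible, because the first entry of $w$ is $1$.
\end{proof}

\section{Koornwinder's polynomials}\label{se6}

\subsection{The minimal order}

For a single point mass we have $u=W=1$. So there are no exceptional points, $\cAb=\cA$, and the minimal order is $2\al+4$. Now consider
$$\binom{\al+\be}{\al}(1-z)^\al z^\be dz+\mu_1\delta_1+\mu_0\delta_0,$$
with integers $0\le\al\le\be$ and nonzero masses satisfying \eqref{eq:reg}, as positive masses always do. Here $k=l=1$, $u=(1,\eta)^t$ and $\kappa=\al+\be+2$. Put $\Psi=\diag(\psi_1,\psi_0)$, where
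$$\psi_1=\frac1{\mu_1}+\frac{(n)_{\al+1}(n+\be+1)_{\al+1}}{(\al+1)!\,(\be+1)_\al},\qquad
\psi_0=\frac1{\mu_0}+\frac{(n)_{\be+1}(n+\al+1)_{\be+1}}{(\be+1)!\,(\al+1)_\be}.$$
Both polynomials lie in $\Rset[\la_n]$, and hence so does $g=\gcd(\psi_1,\psi_0)$. A direct check of \eqref{eq:G} gives
\begin{equation}\label{eq:G2}
G=\Psi+(n+\si)\phi\,uu^t,\qquad G_-=\Psi-n\phi\,uu^t.
\end{equation}

\begin{Theorem}\label{th:koorn}
The algebra $\cAb$ consists of the polynomials $f$ such that
\begin{equation}\label{eq:S}
\De f(n)=\tau(n)\bigl[(n+\si+1)S(n+1)+nS(n)\bigr],\qquad S\in g^{-1}\Rset[\la_n],
\end{equation}
and every such $S$ occurs. The positive orders of the operators $B_f$ are exactly the even numbers greater than or equal to
$$2\al+2\be+6-\deg_n g.$$
\end{Theorem}

\begin{proof}
Let $f\in\cAb$, and take $M,V,Z$ as in Lemma~\ref{le:sol}(ii). By \eqref{eq:G2}, $\Psi M=Z+n\phi\,uV^t$ is polynomial. Since $M^{01}=M^{10}$, so is $gM^{01}$. The entry $\psi_0M^{01}=Z^{01}+n\phi\eta V^1$ vanishes at $0,\dots,1-\si$, where $\psi_0=1/\mu_0$. Also $M^{01}(n^*)=(-1)^{\si-1}M^{01}(n)$. Thus $M^{01}$ vanishes at $0,\dots,-\si$, and
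$$M^{01}=\frac{(n)_{\si+1}}{(\si-1)!}\,S\qquad\text{with }gS\in\Rset[\la_n].$$
Since $G^{01}=(n+1)_\si/(\si-1)!$, the off-diagonal entry of \eqref{eq:M} is \eqref{eq:S}.

Conversely, let $S\in g^{-1}\Rset[\la_n]$ and let $r$ be the bracket in \eqref{eq:S}. By \eqref{eq:G2}, $g$ divides $\tau(n)$ and $\tau(n-1)$, so $\tau r$ is polynomial. Since $r(n^*-1)=-r(n)$, the polynomials $f$ with $\De f=\tau r$ lie in $\Rset[\la_n]$. Put $M_0=-\la_n\phi S\adj(uu^t)$, so that $M_0u=0$. The adjugate is linear on $2\times2$ matrices, and $S\adj\Psi$ is polynomial. So \eqref{eq:G2} gives, modulo polynomial matrices,
$$nSC\equiv-M_0,\qquad (n+\si)S\adj G_-\equiv M_0.$$
Hence $\De_JM_0\equiv rC$, and $f\in\cAb$. Finally, $\deg f=2\kappa+2+\deg S$ for $S\ne0$.
\end{proof}

For $\al=\be$ the difference $\psi_1-\psi_0$ is constant. So the minimal order is $4\al+6$ for unequal masses, and it is the order $2\al+4$ of \cite{K} for equal ones. The order drops for some positive masses when $\al\ne\be$ as well: for any $\nu\in(-1,0)$, the equations $\psi_1(\nu)=\psi_0(\nu)=0$ define positive $\mu_1$ and $\mu_0$.

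By \cite{CS}, every nonclassical positive solution of Krall's problem is a Laguerre or Jacobi weight with endpoint masses, the exponent at each mass being a nonnegative integer. The Laguerre case is settled in \cite{I2}. So the whole algebra is now known for all of these solutions.

\subsection{An operator of order six}

Take $\al=0$, $\be=1$ and the positive measure
$$z\,dz+\frac1t\,\delta_1+\frac{2}{t(1-t)}\,\delta_0,\qquad 0<t<1.$$
The operators of \cite{KK,DI} for general masses have order $8$. Here, however,
$$\la_n=n(n+2),\qquad \psi_1=\la_n+t,\qquad \psi_0=\tfrac12(\la_n+t)(\la_n+1-t),$$
so the minimal order is $6$. The choice $S=6/\psi_1$ gives
$$f=\la_n(\la_n+1)(\la_n-3)+3t(2-t)\la_n,$$
with $V^1=\frac32\la_n^2+(\frac{15}2-3t)\la_n$ and $V^0=6(n+1)\la_n$. With $H=z(z-1)\pd_z^2+(3z-2)\pd_z$, formula \eqref{eq:Bf} becomes
\begin{align*}
B_f={}&H(H+1)(H-3)+3t(2-t)H\\
&+\left[\tfrac32H^2+\left(\tfrac{15}2-3t\right)H,\ z\pd_z\right]+6\,\bigl[H,\ (z-1)\pd_z\bigr](H+1),
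\end{align*}
where the square brackets are commutators.

For a general form \eqref{eq:form} with exceptional points, the minimal order is determined by the finite linear system of Theorem~\ref{th:main}. We do not have a closed formula for it like the one in Theorem~\ref{th:koorn}.

\end{document}
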